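\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\IC}{{\mathbb C}}
\newcommand{\IQ}{{\mathbb Q}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\ext}{{\rm ext}}
\newcommand{\End}{{\rm End}}
\newcommand{\Coh}{{\rm Coh}}
\newcommand{\NS}{{\rm NS}}
\newcommand{\Br}{{\rm Br}}
\newcommand{\rk}{{\rm rk}}
\newcommand{\ch}{{\rm ch}}
\newcommand{\Db}{{\rm D}^{\rm b}}
\newcommand{\ka}{{\mathcal A}}
\newcommand{\kb}{{\mathcal B}}
\newcommand{\ke}{{\mathcal E}}
\newcommand{\kf}{{\mathcal F}}
\newcommand{\kg}{{\mathcal G}}
\newcommand{\kh}{{\mathcal H}}
\newcommand{\kk}{{\mathcal K}}
\newcommand{\ko}{{\mathcal O}}
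\newcommand{\kp}{{\mathcal P}}
\newcommand{\kq}{{\mathcal Q}}
\newcommand{\ks}{{\mathcal S}}
\newcommand{\kt}{{\mathcal T}}

\begin{document}

\title[Abelian equivalence without Torelli]
{Abelian equivalence of K3 surfaces without the Torelli theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

A complexified K\"ahler class $B+i\omega$ on a K3 surface $X$
determines an abelian subcategory $\ka_X(\exp(B+i\omega))$ of
$\Db(X)$, the tilt of $\Coh(X)$ at the slope $(B.\omega)$. These
categories underlie Bridgeland's stability conditions \cite{BK3}.
Huybrechts showed in \cite[Thm.\ 0.1]{H} that they detect derived
equivalence:

\begin{theorem}\label{main}
For complex projective K3 surfaces $X$ and $Y$ the following are
equivalent:
\begin{itemize}
\item[a)] $\Db(X)\cong\Db(Y)$.
\item[b)] $\ka_X(\exp(B+i\omega))\cong\ka_Y(\exp(B'+i\omega'))$ for
some complexified K\"ahler classes $B+i\omega$ on $X$ and
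$B'+i\omega'$ on $Y$.
\end{itemize}
In {\rm b)} one can take $\omega,\omega'$ to be integral ample classes
and $B,B'$ to be rational divisor classes.
\end{theorem}

All equivalences are $\IC$-linear, and those of derived categories
are exact. That b) implies a) is formal (Prop.\ \ref{easy}). The
purpose of this note is to give a short and more elementary proof of
the converse (Cor.\ \ref{hard}). The substance of the converse is the
following statement, cf.\ \cite[Prop.\ 4.1]{H}.

\begin{theorem}\label{bundle}
Suppose $\Db(X)\cong\Db(Y)$ and $X\not\cong Y$. Then there are a
polarization $H$ on $X$ and a vector bundle $\ke$ on $X\times Y$ such
that $\Phi_\ke:\Db(Y)\to\Db(X)$ is an equivalence and $\ke_y$ is
$\mu_H$-stable for every $y\in Y$.
\end{theorem}

The proof in \cite{H} starts from Orlov's theorem \cite{Or} that $Y$
is a moduli space of sheaves on $X$. This rests on the Global Torelli
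theorem, on the existence of stable sheaves with prescribed Mukai
vector, and on Mukai's computation of the period of their moduli
space. The Mukai vector is then improved, by lattice arguments and
Torelli again if $\rho(X)\geq2$, and by the enumeration of all
Fourier--Mukai partners \cite{HLOY} if $\rho(X)=1$. A lemma of
Yoshioka \cite[Lemma 2.1]{Y} can replace this second stage, but not
the first.

We use none of these results. Instead, the bundles are extracted from
the kernel $\kp$ of the given equivalence. Two properties of $\kp$
matter: it acts non-trivially on the holomorphic two-form, and
$\ext^1(\kp_y,\kp_z)\leq2\delta_{yz}$. Over an open set $U\subset Y$,
take a family of torsion free sheaves which has these two properties
and is of minimal rank. Its double dual turns out to be a family of
pairwise distinct $\mu$-stable bundles. So $Y$ is birational to their
moduli space, and the role of the Torelli theorem is taken over by the
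uniqueness of minimal models of surfaces. The Picard number plays no
part. This is carried out in Sections \ref{SectFam} and \ref{SectFM}.
Besides generalities on Fourier--Mukai transforms \cite{HFM} and
semistable sheaves \cite{HL}, we only need that a compact
two-dimensional moduli space of stable sheaves is a twisted
Fourier--Mukai partner.

Section \ref{SectHeart} deduces Theorem \ref{main}. It follows the
plan of \cite[Sect.\ 10]{BK3} and \cite[Sect.\ 5]{H}, but minimal
objects and stability functions are replaced by the remark that a
sheaf has only finitely many stable factors. The ampleness of
$\omega'$, which is quoted in \cite{H}, comes out of the same
argument.

Several ingredients are known. The behaviour of $\Ext^1(E,E)$ under
filtrations and double duals goes back to Mukai \cite[Sect.\ 2]{Mu},
and by \cite[Prop.\ 2.9]{HMS} an object with $\ext^1(E,E)=2$ has at
most one non-rigid stable factor. Closest to our argument is recent
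work of Ouchi on components of the stability manifold, see
\cite[Sect.\ 4]{Ou} and the references there. He finds a non-rigid
stable factor of a point sheaf by Mumford's theorem on zero-cycles,
passes to a compact moduli space for a proportional Mukai vector, and
concludes with the twisted derived Torelli theorem. Our use of the
two-form and step v) of Section \ref{SectFM} are counterparts of the
first two of these steps. What is added here is the comparison of
\emph{two} fibres of a family, which identifies the moduli space with
$Y$, and the minimal rank argument. For $\rho(X)=1$ and equivalences
preserving Bridgeland's distinguished component, another proof of
Orlov's theorem is due to Kawatani \cite[Prop.\ 6.5]{K}.


\section{From abelian to derived equivalence}\label{SectEasy}

Let $B+i\omega$ be a complexified K\"ahler class on $X$. Put
$\beta:=(B.\omega)$ and
$$d(F):=({\rm c}_1(F).\omega)-\beta\,\rk(F).$$
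Let $\kt\subset\Coh(X)$ consist of the sheaves all of whose non-zero
torsion free quotients have $d>0$, and let $\kf$ consist of the
torsion free sheaves all of whose subsheaves have $d\leq0$.
Harder--Narasimhan filtrations show that $(\kt,\kf)$ is a torsion
pair. Its tilt
$$\ka_X(\exp(B+i\omega)):=\{A\mid\kh^{-1}(A)\in\kf,\
\kh^0(A)\in\kt,\ \kh^i(A)=0\text{ otherwise}\}$$
is the heart of a bounded $t$-structure on $\Db(X)$. It only depends
on the pair $(\omega,\beta)$ up to positive scaling, and we also
denote it by $\ka_X(\omega,\beta)$.

For the easy half of Theorem \ref{main} we have nothing to change in
\cite{H}.

\begin{proposition}\label{easy}
If $\ka_X(\omega,\beta)\cong\ka_Y(\omega',\beta')$, then
$\Db(X)\cong\Db(Y)$.
\end{proposition}

\begin{proof}
If $(\kt,\kf)$ is a torsion pair in an abelian category and every
object is a quotient of one in $\kf$, then the category and its tilt
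have equivalent bounded derived categories \cite[Prop.\ 5.4.3]{BvdB}.
Every sheaf on $X$ is a quotient of some $\ko(-n)^{\oplus N}$ with
$n\gg0$, and this lies in $\kf$. Hence
$\Db(X)\cong\Db(\ka_X(\omega,\beta))$, and likewise for $Y$.
\end{proof}


\section{Point-like families}\label{SectFam}

We write $v(E)=\ch(E)\sqrt{{\rm td}(X)}$ and
$\varrho:=v(k(x))=(0,0,1)$. The Mukai pairing
$\langle(r,\ell,s),(r',\ell',s')\rangle=(\ell.\ell')-rs'-r's$ is even,
and $\chi(E,F)=-\langle v(E),v(F)\rangle$. Serre duality reads
$\Ext^i(E,F)\cong\Ext^{2-i}(F,E)^*$. Any equivalence
$\Phi:\Db(Y)\to\Db(X)$ is a Fourier--Mukai transform, and it induces a
Hodge isometry $\Phi^H$ of Mukai lattices compatible with Mukai
vectors \cite[Thm.\ 5.14, Cor.\ 10.7]{HFM}.

We begin with a version of Mukai's lemma for two objects.

\begin{lemma}\label{mukai}
Let $A\to E\to C$ and $A'\to E'\to C'$ be distinguished triangles in
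$\Db(X)$ with $\Hom(A,C')=\Hom(A',C)=0$. Then $\Ext^1(A,A')$ and
$\Ext^1(C,C')$ are subquotients of $\Ext^1(E,E')$.
\end{lemma}

\begin{proof}
As $\Ext^2(C,A')\cong\Hom(A',C)^*=0$, the left arrows in
\begin{gather*}
\Ext^1(A,A')\longleftarrow\Ext^1(E,A')\longrightarrow\Ext^1(E,E'),\\
\Ext^1(C,C')\longleftarrow\Ext^1(C,E')\longrightarrow\Ext^1(E,E')
\end{gather*}
are surjective. The kernels of the right arrows are the images of
$\Hom(E,C')$ and $\Hom(A,E')$, respectively. The left arrows kill
these images, because both compositions factor through $\Hom(A,C')=0$.
\end{proof}

By a \emph{family} we mean an object $\kg\in\Db(X\times U)$, where
$U\subset Y$ is a dense Zariski open set which may be shrunk at will.
Its derived fibre over a closed point $y\in U$ is $\kg_y\in\Db(X)$. By
generic flatness we always assume that the cohomology sheaves of the
families at hand are flat over $U$. Truncations and short exact
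sequences of families are then compatible with restriction to fibres.

Let $p,q$ be the projections of $X\times U$ to $X$ and $U$, and let
$\sigma_X,\sigma_Y$ be non-zero holomorphic two-forms on $X$ and $Y$.
Define
$$\tau(\kg):=q_*\bigl(\ch_2(\kg).p^*\sigma_X\bigr)\in
\varinjlim_U H^2(U,\IC).$$
This class is additive in distinguished triangles and does not change
when a vector bundle is replaced by its dual. It vanishes for a
constant family $p^*E$, since $H^6(X,\IC)=0$.

\begin{definition}
A family $\kg$ is \emph{point-like} if $\tau(\kg)\ne0$ and, for all
$y\ne z$ in $U$,
\begin{equation}\label{pl}
\ext^1(\kg_y,\kg_y)\leq2\quad\text{and}\quad\Ext^1(\kg_y,\kg_z)=0.
\end{equation}
\end{definition}

This notion is invariant under shifts. Lemma \ref{mukai} and the
additivity of $\tau$ give at once:

\begin{corollary}\label{split}
Let $\kg'\to\kg\to\kg''$ be a distinguished triangle of families with
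$\Hom(\kg'_y,\kg''_z)=0$ for all $y,z\in U$. If $\kg$ is point-like,
then so is $\kg'$ or $\kg''$.\qed
\end{corollary}

\begin{proposition}\label{exist}
If $\Db(X)\cong\Db(Y)$, then there exists a point-like family of
torsion free sheaves.
\end{proposition}

\begin{proof}
Let $\kp$ be the kernel of an equivalence $\Phi:\Db(Y)\to\Db(X)$. It
satisfies (\ref{pl}), because $\kp_y=\Phi(k(y))$. As
$\Phi^H(\bar\sigma_Y)$ is a non-zero multiple of $\bar\sigma_X$,
$$\int_Yq_*\bigl(\ch_2(\kp).p^*\sigma_X\bigr).\bar\sigma_Y
=\int_X\sigma_X.\Phi^H(\bar\sigma_Y)\ne0.$$
The kernel of $H^2(Y,\IC)\to H^2(U,\IC)$ is spanned by classes of
curves, and these are orthogonal to $\bar\sigma_Y$. So $\tau(\kp)\ne0$
and $\kp$ is point-like. Corollary \ref{split}, applied repeatedly to
truncation triangles, shows that some cohomology sheaf $\kg$ of $\kp$
is point-like.

Let $L:=\ko_X(-n)$, with $n$ so large that all $\kg_y(n)$ are globally
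generated and have no higher cohomology. After shrinking $U$ there is
an exact sequence
$$0\to\kk\to p^*L^{\oplus N}\to\kg\to0$$
whose surjection restricts to the evaluation map
$\Hom(L,\kg_y)\otimes L\to\kg_y$ on each fibre. Thus $\kk_y$ is
torsion free and $\kk_y[1]\cong T_L(\kg_y)$, where the spherical twist
$T_L$ is an autoequivalence \cite[Prop.\ 8.6]{HFM}. Hence $\kk$
satisfies (\ref{pl}), and $\tau(\kk)=-\tau(\kg)\ne0$.
\end{proof}

Here is all we need about moduli spaces. Fix a polarization and a
Mukai vector $v$ of positive rank with $\langle v,v\rangle=0$. Suppose
that Gieseker semistable sheaves with Mukai vector $v$ exist and are
all stable. Let $M$ be a connected component of their moduli space,
and write $F_t$ for the sheaf given by $t\in M$. Stability and
$\chi(F_s,F_t)=0$ imply $\Ext^*(F_s,F_t)=0$ for $s\ne t$ and
$\ext^1(F_t,F_t)=2$.
\begin{itemize}
\item[(M1)] $M$ is a smooth projective surface with trivial canonical
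bundle \cite{MuS}.
\item[(M2)] There is a universal sheaf on $X\times M$ twisted by a
class $\alpha\in\Br(M)$. An untwisted universal sheaf exists over an
open set $V\subset M$ if and only if $\alpha|_V$ is trivial
\cite[Sect.\ 3.3]{C}.
\item[(M3)] The twisted universal sheaf induces an equivalence
$\Db(M,\alpha^{-1})\to\Db(X)$ with $k(t)\mapsto F_t$. In particular,
no non-zero object of $\Db(X)$ is orthogonal to all $F_t$.
\end{itemize}
Statement (M3) is the twisted Bondal--Orlov--Bridgeland criterion
\cite[Thm.\ 3.2.1]{C} applied to the simple, pairwise orthogonal
sheaves $F_t$, see also \cite{C2}. It is not necessary to know that
$v$ is primitive.

The next lemma is our substitute for the Torelli theorem.

\begin{lemma}\label{recog}
Let $M$ be as above, or let $M=X$ and $F_t=k(t)$. Let $\kg$ be a
point-like family of sheaves such that every $\kg_y$ has a filtration
with quotients among the $F_t$. Then there is an isomorphism
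$f:Y\to M$ with $\kg_y\cong F_{f(y)}$ for all $y\in U$.
\end{lemma}

\begin{proof}
The sheaf $G:=\kg_y$ is non-zero, as $\tau(\kg)\ne0$. From
$$0=\chi(G,G)=2\dim\End(G)-\ext^1(G,G)$$
and (\ref{pl}) we get $\End(G)=\IC$. Since $\Ext^1(F_s,F_t)=0$ for
$s\ne t$, the sheaf $G$ is a direct sum of sheaves each built from a
single $F_t$. So only one $F_t$ occurs, and there is a composition
$G\twoheadrightarrow F_t\hookrightarrow G$. It is non-zero, hence
invertible, and so $G\cong F_t$.

Thus $\kg$ defines a morphism $f:U\to M$. If $f(y)=f(z)$, then
$\Ext^1(\kg_y,\kg_z)\ne0$, and $y=z$ by (\ref{pl}). Being injective,
$f$ is birational. A birational map between smooth projective surfaces
with trivial canonical bundle is an isomorphism.
\end{proof}


\section{FM-partners via families of minimal rank}\label{SectFM}

There are no non-zero maps between non-isomorphic $\mu$-stable vector
bundles $S,S'$ of the same slope. For such bundles, therefore,
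\begin{equation}\label{chi}
\Hom(S,S')=\Ext^2(S,S')=0,\qquad\chi(S,S')=-\ext^1(S,S')\leq0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{bundle}]
By Proposition \ref{exist} we can choose a point-like family $\kg$ of
torsion free sheaves whose rank is minimal.

\smallskip

{\bf i) We may assume that $\kg$ is locally free.}
Reflexive sheaves on the generic fibre of $q$, a smooth surface, are
locally free. So after shrinking $U$, the sheaf $\kg^{\vee\vee}$ is
locally free and the fibres of $\kq:=\kg^{\vee\vee}/\kg$ have finite
length. Then $\Ext^1(\kq_y,\kg^{\vee\vee}_z)=0$, and Corollary
\ref{split} applies to
$$\kq[-1]\to\kg\to\kg^{\vee\vee}.$$
If $\kq$ were point-like, Lemma \ref{recog} would give $Y\cong X$.
Hence $\kg^{\vee\vee}$ is point-like, and we replace $\kg$ by it. Note
that now $\kg^\vee$ is a point-like family of minimal rank as well.

Let $w:=v(\kg_y)$. Choose a polarization $H$ which is generic for each
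of the finitely many integral classes $\lambda w$ with
$0<\lambda\leq1$ \cite[Lemma 4.C.2, Thm.\ 4.C.3]{HL}. This means that
the $\mu$-stable factors of any $\mu$-semistable sheaf with such a
Mukai vector all have the same ${\rm c}_1/\rk$. In other words, their
Mukai vectors lie in $\IQ w+\IQ\varrho$. Let
$$\ks:=\{\mu\text{-stable vector bundles }S\text{ with }
v(S)\in\IQ w\}/\cong.$$

\smallskip

{\bf ii) After shrinking $U$, all $\kg_y$ and $\kg_y^\vee$ are
Gieseker semistable.}
Over a dense open set, the Harder--Narasimhan filtrations of the
fibres come from a filtration of $\kg$ with flat quotients
\cite[Thm.\ 2.3.2]{HL}. Suppose its first step $\kg'$ is not $\kg$.
Comparing reduced Hilbert polynomials, we find
$\Hom(\kg'_y,(\kg/\kg')_z)=0$ for all $y,z$. By Corollary \ref{split},
$\kg'$ or $\kg/\kg'$ is a point-like family of torsion free sheaves of
smaller rank, a contradiction. The same applies to $\kg^\vee$.

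\smallskip

{\bf iii) Each $G=\kg_y$ has a filtration with quotients in $\ks$.}
Take a filtration $0=G_0\subset\ldots\subset G_n=G$ whose quotients
are torsion free and $\mu$-stable of slope $\mu(G)$. For $C:=G/G_i$
write $v(C)=\lambda w+a\varrho$, and let $l$ be the length of
$C^{\vee\vee}/C$. Then
$$v(C^\vee)=\lambda v(G^\vee)+(a+l)\varrho.$$
Since $C$ is a quotient of $G$ and $C^\vee$ is a subsheaf of $G^\vee$,
step ii) gives $a\geq0$ and $a+l\leq0$. So $a=l=0$. Thus all $G/G_i$
are locally free with Mukai vector in $\IQ w$, and then so are all
$G_i/G_{i-1}$.

\smallskip

{\bf iv) $w$ is isotropic.}
For $y\ne z$, (\ref{pl}) gives
$\langle w,w\rangle=-\chi(\kg_y,\kg_z)\leq0$. Suppose
$\langle w,w\rangle<0$. Then $\chi(S,S')>0$ for all $S,S'\in\ks$, so
by (\ref{chi}) the set $\ks$ has a single element $S$. As
$\chi(S,S)=2-\ext^1(S,S)$ is positive and even, $\Ext^1(S,S)=0$. Now
iii) shows $\kg_y\cong S^{\oplus n}$ for all $y$. By base change,
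$\kg\cong p^*S\otimes q^*q_*(p^*S^\vee\otimes\kg)$, which is a
constant family after shrinking $U$. This contradicts $\tau(\kg)\ne0$.

\smallskip

{\bf v) $\ks$ is a compact moduli space.}
Choose $S\in\ks$ of minimal rank and let $v:=v(S)$. By iii),
$v=\lambda w$ with $0<\lambda\leq1$. Let $F$ be any Gieseker
semistable sheaf with $v(F)=v$. For its $\mu$-stable factors $F_i$
write $v(F_i^{\vee\vee})=\lambda_iw+a_i\varrho$. Then
$$\sum a_i=\sum{\rm length}(F_i^{\vee\vee}/F_i)\quad\text{and}\quad
a_i\,\rk(S)=\chi(S,F_i^{\vee\vee})\leq0.$$
The inequality is (\ref{chi}) if $F_i^{\vee\vee}\not\cong S$, and it
follows from iv) otherwise. Hence all $a_i$ and all the lengths
vanish, i.e.\ $F_i\in\ks$. By the choice of $S$ there is only one
factor, so $F\in\ks$.

Thus (M1)--(M3) apply to a component $M$ of the moduli space for $v$,
and $M\subset\ks$. By (\ref{chi}) and iv), a bundle in
$\ks\setminus M$ would be orthogonal to all bundles in $M$, which (M3)
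forbids. So $M=\ks$.

\smallskip

{\bf vi) Conclusion.}
By iii), v) and Lemma \ref{recog}, we can identify $Y$ with $M$ in
such a way that $\kg$ becomes a universal sheaf over $U$. So
$\alpha|_U$ is trivial by (M2). Since $M$ is smooth,
$\Br(M)\to\Br(U)$ is injective \cite[Cor.\ IV.2.6]{Mi}, and $\alpha$
is trivial. Hence there is a universal sheaf $\ke$ on $X\times Y$. It
is flat over $Y$ with fibres in $\ks$, hence locally free, and
$\Phi_\ke$ is an equivalence by (M3).
\end{proof}

\begin{remark}
The equivalence $\Phi_\ke$ will in general differ from the one we
started with. The proof recovers Orlov's result that every K3 surface
derived equivalent to $X$ is a fine moduli space of stable sheaves on
$X$. It says nothing about the other part of the derived Torelli
theorem, which produces an equivalence from a Hodge isometry and is
not needed here.
\end{remark}


\section{From derived to abelian equivalence}\label{SectHeart}

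Let $\ke$ and $H$ be as in Theorem \ref{bundle}. Put $\omega:=H$,
$\beta:=\mu(\ke_y)\in\IQ$ and $\ka:=\ka_X(\omega,\beta)$, with $d$ and
$\kf$ as in Section \ref{SectEasy}. The equivalence
$\Phi:=\Phi_{\ke[1]}:\Db(Y)\to\Db(X)$ sends $k(y)$ to
$\ke_y[1]\in\ka$.

We have $d=\langle(0,\omega,\beta),v(\ )\rangle$, and $d':=d\circ\Phi$
vanishes on the point sheaves. Therefore
$(\Phi^H)^{-1}(0,\omega,\beta)=(0,\omega',\beta')$ for some
$\omega'\in\NS(Y)_\IQ$ and $\beta'\in\IQ$, and
$$d'(F)=({\rm c}_1(F).\omega')-\beta'\,\rk(F),\qquad
(\omega'.\omega')=(\omega.\omega)>0.$$

\begin{proposition}\label{hearts}
The class $\omega'$ is ample and
$\Phi^{-1}(\ka)=\ka_Y(\omega',\beta')$.
\end{proposition}

\begin{proof}
Let $\kb:=\Phi^{-1}(\ka)$. Below, `almost all' means `all but finitely
many'.

\smallskip

{\bf i) Finiteness.}
\emph{Let $A\in\ka$. Then $d(A)\geq0$, and $\Hom(\ke_y[1],A)=0$ for
almost all $y$. If $d(A)=0$, then also $\Hom(A,\ke_y[1])=0$ for almost
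all $y$.}

Put $F:=\kh^{-1}(A)$ and $T:=\kh^0(A)$. The sheaf $F\in\kf$ has a
finite filtration with torsion free $\mu$-stable quotients $F_i$ of
slope $\leq\beta$. The $\ke_y$ are pairwise non-isomorphic, so almost
all of them differ from every $F_i^{\vee\vee}$. For these $y$,
stability gives $\Hom(\ke_y[1],A)=\Hom(\ke_y,F)=0$.

Next, $d(A)=d(T)-d(F)$ with $d(T)\geq0\geq d(F)$. If $d(A)=0$, then
$T$ has finite length and all $F_i$ have slope $\beta$. For the same
$y$ as before we then have $\Ext^1(T,\ke_y)=0$ and $\Hom(F,\ke_y)=0$,
whence $\Hom(A,\ke_y[1])=0$.

\smallskip

{\bf ii) $\kb$ is a tilt of $\Coh(Y)$.}
Let $C\in\kb$. As $k(y)\in\kb$, the space
$$\Hom(C,k(y)[i])\cong\Hom(k(y),C[2-i])^*$$
vanishes for $i\notin\{0,1,2\}$. For $i=2$ it vanishes for almost all
$y$ by i). Its dimension is the rank in degree $-i$ of a minimal free
resolution of $C$ at $y$. So $C$ is locally a complex of free modules
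$V^{-2}\to V^{-1}\to V^0$ whose first map is injective on almost all
fibres. This map is then injective. Its cokernel has projective
dimension $\leq1$ and is locally free off a finite set, so it is
torsion free. Hence $C$ has cohomology only in degrees $-1$ and $0$,
and $\kh^{-1}(C)$ is torsion free.

A bounded heart $\kb$ concentrated in degrees $-1$ and $0$ is the tilt
of $\Coh(Y)$ at the torsion pair
$$\kt':=\Coh(Y)\cap\kb,\qquad\kf':=\Coh(Y)\cap\kb[-1],$$
see \cite[Lemma 1.1.2]{P}. The sheaves in $\kf'$ are torsion free, so
$\kt'$ contains all torsion sheaves.

\smallskip

{\bf iii) The torsion pair.}
By i), $d'\leq0$ on $\kf'$ and $d'\geq0$ on $\kt'$. If $T\in\kt'$ and
$d'(T)=0$, then i) also gives $\Hom(T,k(y))=0$ for almost all $y$, so
$T$ has finite support. Thus
\begin{equation}\label{pos}
d'(T)>0\quad\text{for all }T\in\kt'\text{ of positive dimension.}
\end{equation}
In particular, $(D.\omega')=d'(\ko_D)>0$ for every curve $D\subset Y$.
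As $(\omega'.\omega')>0$, the class $\omega'$ is ample by the
Nakai--Moishezon criterion.

Let $(\kt_Y,\kf_Y)$ be the torsion pair defining
$\ka_Y(\omega',\beta')$. Since $\kf'$ is closed under subsheaves,
$\kf'\subset\kf_Y$. Since $\kt'$ is closed under quotients,
(\ref{pos}) gives $\kt'\subset\kt_Y$. Each half of a torsion pair is
the orthogonal of the other, so both inclusions are equalities.
\end{proof}

The following completes the proof of Theorem \ref{main}.

\begin{corollary}\label{hard}
If $\Db(X)\cong\Db(Y)$, then
$\ka_X(\exp(B+i\omega))\cong\ka_Y(\exp(B'+i\omega'))$ for some
integral ample classes $\omega,\omega'$ and rational divisor classes
$B,B'$.
\end{corollary}

\begin{proof}
This is clear if $X\cong Y$. Otherwise, Theorem \ref{bundle} and
Proposition \ref{hearts} give
$\ka_X(\omega,\beta)\cong\ka_Y(\omega',\beta')$. Rescale
$(\omega',\beta')$ to make $\omega'$ integral, and take
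$B:=\beta\omega/(\omega.\omega)$ and
$B':=\beta'\omega'/(\omega'.\omega')$.
\end{proof}


\end{document}
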